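# A short proof of nematic order in the Heilmann–Lieb monomer–dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauslin and Lieb proved that monomers and dimers on $\mathbb Z^2$, with dimer activity $z$ and attraction $J$ between adjacent collinear dimers, form a nematic phase when $J\gg z\gg1$. We give a short proof of their theorem, with the same boundary condition and the same estimates. It works in the larger range $e^{-J}\ll z\ll e^{3J}$. The main simplification is to use the Perron eigenvector of the one-dimensional transfer matrix as the boundary condition inside contours. Apart from elementary facts about Ising contours, we quote only the Kotecký–Preiss criterion.

## 1. Introduction

### The theorem

A dimer configuration is a set of pairwise disjoint edges of $\mathbb Z^2$. Its weight is $z^Ne^{JN'}$, where $z,J>0$, $N$ is the number of dimers, and $N'$ is the number of pairs of collinear dimers separated by exactly one edge. Let $n_b$ be the indicator that the edge $b$ is a dimer.

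We identify each site with the closed unit square centred at it, called a *cell*, and each edge with its midpoint. Let $D\subset\Lambda$ be rectangles of cells such that $\Lambda$ has at least $J$ rows above $D$ and at least $J$ rows below it. Let $\langle\cdot\rangle_{\Lambda,D}$ be the Gibbs measure on configurations in $\Lambda$ whose horizontal dimers all lie in $D$. Put
$$\xi=e^{3J/2}\sqrt z,\qquad \theta=(ze^{J})^{-1/2}+(ze^{-3J})^{1/2}.$$

**Theorem 1.** *There are absolute constants $\theta_0,C>0$ such that the following holds if $\theta\le\theta_0$. As $D$ exhausts the plane, $\langle\cdot\rangle_{\Lambda,D}$ converges to a translation-invariant measure $\langle\cdot\rangle$, and:*

- **(a)** *for vertical $b$, $\ |\langle n_b\rangle-\frac12|\le C\theta$;*
- **(b)** *for horizontal $b$, $\ \langle n_b\rangle\le Ce^{-3J}$;*
- **(c)** *for any two edges with $b'-b=(x,y)$,*
$$|\langle n_bn_{b'}\rangle-\langle n_b\rangle\langle n_{b'}\rangle|\le C\,\theta^{|x|/20}\,e^{-|y|/(8\xi)}.$$

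**This contains the main theorem of Jauslin and Lieb [JL].** Let $J>z$ with $z$ large, and let $\ell_0=c\xi$ for any constant $c\ge1$. In [JL], $\Lambda$ is a square with open boundary, and horizontal dimers are forbidden within distance $\ell_0$ of the boundary. This is a boundary condition of our type, whether the distance is measured vertically or in all directions. Since $1\le z\le e^J$, we have $\theta\le2(ze^J)^{-1/2}\le e^{-J/4}\le\theta_0$. So the densities are independent of position, and
$$\langle n_b\rangle=\tfrac12\big(1+O((ze^J)^{-1/2})\big)\ \ (b\text{ vertical}),\qquad \langle n_b\rangle=O(e^{-3J})\ \ (b\text{ horizontal}),$$
$$\langle n_bn_{b'}\rangle-\langle n_b\rangle\langle n_{b'}\rangle=O\big(e^{-(J|x|+|y|/\ell_0)/80}\big).$$
These are the three assertions of [JL]. Their assumption that $b$ and $b'$ are at distance at least $\ell_0$ is not needed.

### Previous results

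Heilmann and Lieb [HL] introduced the model, proved orientational order, and conjectured the absence of translational order. Alberici [A] proved its absence for unequal horizontal and vertical activities. For the original model I know of two proofs.

Jauslin and Lieb [JL] use Pirogov–Sinai theory for $J\gg z\gg1$. They pass through loops, contours, external polymers and recursively defined polymers. They need separate estimates for polymers attached to contour boundaries and for contacts between contours and observed edges.

He [He] treats $z=e^{\beta\lambda}$, $J=\beta a$, with $-a<\lambda<3a$ fixed and $\beta$ large. That proof uses reflection positivity, infinite-volume chessboard estimates for product measures, the strong-percolation formalism of Hadas and Peled [HP], and disagreement percolation. It also proves extremality and classifies the periodic Gibbs measures, which we do not do. As stated, it does not contain the theorem of [JL]: it bounds the horizontal density by $O(e^{-3J(1-1/\mathfrak n)})$ for a large constant $\mathfrak n$, and its horizontal decay rate is a constant instead of a multiple of $J$.

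### What is new

The main contribution is the proof. It also gives estimates of the strength of [JL] in a range that includes that of [He].

We keep the Pirogov–Sinai strategy [PS], with Zahradník's truncation [Z]. As in [IVZ] and [JL], we expand one-dimensional partition functions around their leading term. Three choices make the argument short.

1. **Eigenvector boundary conditions.** Inside a contour we use the Perron eigenvector as boundary condition. Then no polymer attaches to the contour from inside, however thin its interior is. By positivity, one injection compares this boundary condition with the true one.
2. **One polymer model.** Short and long gaps between contours obey the same bound. Contours need no preliminary grouping, and one counting lemma suffices.
3. **Observables as weak sources.** We insert factors $1+\tau_bn_b$ instead of fixing dimers. This changes a contour weight by a factor of at most $2$, so there is no analysis of contacts.

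Throughout, $\theta_0$ is sufficiently small, and $C$ denotes absolute constants that may change from line to line.

## 2. The transfer matrix

Set
$$s=(e^J-1)^{-1/2},\qquad \epsilon=s/\sqrt z,\qquad u=\sqrt{s^2+\epsilon},\qquad \kappa=\epsilon s^2/8 .$$
The AM–GM inequality gives $\theta\ge2e^{-J}$. Hence $e^{-J}\le s^2\le2e^{-J}\le\theta$, and
$$u^2\le3\theta,\qquad \kappa\ge\frac1{8\xi},\qquad s^2u^4\le16\kappa\,(\epsilon+s^3\sqrt z)\le48\,\kappa\theta. \tag{1}$$

Consider the symmetric matrix, indexed by $\{0,1,2\}$,
$$T=\begin{pmatrix}\epsilon&s&0\\ s&0&1\\ 0&1&0\end{pmatrix}.$$
Let $\lambda$ be its largest eigenvalue and $\phi$ the corresponding positive unit eigenvector. Put $P=T/\lambda$ and define $r_{ij}(n)$ by
$$(P^n)_{ij}=\phi_i\phi_j\,\big(1+r_{ij}(n)\big).$$

**Lemma 2.** *We have $s/2\le\phi_0\le s$, $\ \phi_1,\phi_2\ge\frac12$, and $\phi_1^2=\frac12+O(s^2)$. Let $i,j\in\{0,1\}$, and let $k$ be the number of zeros among $i,j$. Then*
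$$|r_{ij}(n)|\le12\,(u/s)^k e^{-4\kappa n}\quad(n\ge1),\qquad\quad |r_{ij}(n)|\le8e^{-4\kappa n}\quad(n\ge J).$$

*Proof.* The characteristic polynomial $(x-\epsilon)(x^2-1)-s^2x$ is positive at $-1$ and $0$, and negative at $\epsilon$ and $1$. So the eigenvalues satisfy
$$\lambda_-<-1<0<\lambda_0<\epsilon<1<\lambda.$$
An eigenvector for the eigenvalue $x$ is $(s/(x-\epsilon),\,1,\,1/x)$. Since $\lambda^2-1=s^2\lambda/(\lambda-\epsilon)\le2s^2$, the claims about $\phi$ follow. Also, the unit eigenvector $\psi$ for $\lambda_-$ has $|\psi_0|\le s$, so $|\psi_i|\le2\phi_i$ for all $i$.

The equation for $\lambda_0$ gives $\epsilon-\lambda_0\ge s^2\lambda_0$, that is, $\epsilon-\lambda_0\ge\epsilon s^2/(1+s^2)$. Taking the trace gives $\lambda-|\lambda_-|=\epsilon-\lambda_0$. Thus $|\lambda_-|/\lambda\le1-4\kappa$, and the spectral decomposition yields
$$|r_{ij}(n)|\le4e^{-4\kappa n}+4\epsilon^ns^{-k}.$$
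For $n\ge1$, use $\epsilon^n\le2\epsilon e^{-4\kappa n}$ and $\epsilon\le u^2\le u^k$. For $n\ge J$, use $\epsilon^n\le e^{-2n}\le s^2e^{-n}$. ∎

### Labellings

A *region* $A$ is a nonempty finite union of cells. We write $|A|$ for its number of cells, $A^\circ$ for its interior and $\partial A$ for its boundary in $\mathbb R^2$. Let $v(A)$ and $h(A)$ be the numbers of vertical and horizontal edges on $\partial A$. Since edges are midpoints, vertical edges lie on the top and bottom sides of cells. The perimeter is $|\partial A|=v(A)+h(A)$.

A *labelling* of $A$ gives each edge in $A$, including those on $\partial A$, a label $0$ (empty), $1$ (dimer) or $2$ (link). A cell has weight $P_{ij}$ if two opposite edges have labels $i,j$ and the other two have label $0$. Otherwise it has weight $0$. The weight of a labelling is the product of its cell weights, and we consider only labellings of nonzero weight. A cell is *horizontal* if one of its horizontal edges has a nonzero label.

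A labelling of $\Lambda$ with label $0$ on $\partial\Lambda$ is a dimer configuration in which some of the interacting pairs are joined by links. If it has $N$ dimers and $m$ links, its weight is
$$\lambda^{-|\Lambda|}\epsilon^{|\Lambda|-2N}s^{2N-2m}=(\epsilon/\lambda)^{|\Lambda|}\,z^N(e^J-1)^m .$$
Summing over the links, as in the Fortuin–Kasteleyn representation, recovers the model.

## 3. The polymer model

An *island* is a region with connected boundary. Its boundary is an Ising contour, with no rounding of corners. We use three standard facts.

- **(G1)** Two islands with disjoint boundaries are disjoint, or one lies in the interior of the other.
- **(G2)** A finite union $U$ of cells is covered by a unique family of disjoint islands $B$ such that every cell of $B$ touching $\partial B$ belongs to $U$. These *outer islands* are bounded by the outermost components of $\partial U$. They lie in a given rectangle, or in the interior of a given island, if and only if $U$ does.
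- **(G3)** At most $C^m$ islands of perimeter $m$ contain a given point.

Fix finitely supported *sources* $\tau_b\ge0$ with $\sum_b\tau_b\le\tau_0$, where $\tau_0$ is a small absolute constant. In finite volume, $\tau$ is supported in $D^\circ$. From now on, the weight of a labelling of $A$ includes the factor $\prod_{b\in A^\circ}(1+\tau_bn_b)$, which lies in $[1,2]$.

For an island $A$, define two partition functions.

- $H(A)$ is the total weight of the labellings with label $0$ on $\partial A$ in which every cell touching $\partial A$ is horizontal.
- $Z(A)$ is the total weight of the labellings in which no cell touching $\partial A$ is horizontal, **with an extra factor $\phi_i$ for each vertical edge on $\partial A$ that has label $i$**.

Note that $Z(A)>0$, and that $H(A)=0$ if $A$ lies in a single column.

An *obstacle* is an island or a *mark*. A mark is a single vertical edge, viewed as a point. The weights of an island $A$ and of a mark $b$ are
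$$K(A)=\phi_0^{v(A)}\,\frac{H(A)}{Z(A)},\qquad K(b)=\tau_b\,\phi_1^2 .$$

A *gap* of a family of disjoint obstacles is a closed segment $I$ of the centre line of a column that meets the obstacles exactly at its two ends. Its length $|I|$ is a positive integer. Label an end $0$ if it is on an island and $1$ if it is a mark. Put $r_I=r_{ij}(|I|)$, where $i,j$ are the labels of the ends.

The places where a gap can leave an obstacle are its *ports*. An island $A$ has $v(A)$ ports, and a mark has two, one up and one down. Each port belongs to at most one gap.

A *polymer* $\gamma$ is a finite nonempty family of disjoint obstacles together with some of its gaps, called *strings*, such that the union of the obstacles and strings is connected. This union is the *body* of $\gamma$. Removing the interiors of the islands leaves the *support*, which is also connected. The weight of $\gamma$ is
$$w(\gamma)=\prod_{\text{obstacles }Q}K(Q)\prod_{\text{strings }I}r_I .$$

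Two polymers are *compatible* if their supports are disjoint. Otherwise we write $\gamma\not\sim\gamma'$. For a finite set $\mathcal Q$ of polymers, $\Xi(\mathcal Q)$ is the sum of $\prod w(\gamma)$ over all pairwise compatible subfamilies of $\mathcal Q$. Let $\mathcal P$ be the set of all polymers, and $\mathcal P_A$ the set of those with support in $A^\circ$.

For the box $\Lambda$, of height $L$, we also allow *wall gaps*, which run from an obstacle in $D$ to the top or bottom of $\Lambda$. If the obstacle end has label $j$, put
$$r_I=r_{0j}(|I|)\quad\text{(bottom)},\qquad 1+r_I=\frac{1+r_{0j}(|I|)}{1+r_{00}(L)}\quad\text{(top)}.$$
Let $\mathcal P_{\Lambda,D}$ be the set of polymers with obstacles in $D$, with wall gaps allowed as strings. We take $L$ so large that $|r_{00}(L)|\le\frac12$. A wall gap has $J\le|I|\le L$, so by Lemma 2 every gap of either kind satisfies
$$|r_I|\le32\,(u/s)^{k}e^{-4\kappa|I|},\qquad k=\text{the number of ends of $I$ on islands}. \tag{2}$$

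**Lemma 3.** *For every island $A$, we have $Z(A)=\Xi(\mathcal P_A)$. Moreover, with subscripts indicating the sources,*
$$\Big\langle\prod_b(1+\tau_bn_b)\Big\rangle_{\Lambda,D}=\frac{\Xi_\tau(\mathcal P_{\Lambda,D})}{\Xi_0(\mathcal P_{\Lambda,D})}.$$

*Proof.* In the sum defining $Z(A)$, fix the outer islands $B\subset A^\circ$ of the union of the horizontal cells. An edge on $\partial B$ lies between a horizontal and a non-horizontal cell, so it has label $0$. The sum therefore factorizes into $\prod_BH(B)$ and a sum over labellings of the remaining cells, none of which is horizontal.

In the latter sum, expand the source factors. Choosing the term $\tau_bn_b$ places a mark at $b$ and fixes its label to be $1$. The obstacles now cut the columns of $A$ into independent vertical runs of cells. A gap contributes $\phi_i\phi_j(1+r_I)$. Because $P\phi=\phi$, a run from an obstacle to $\partial A$ contributes exactly $\phi_i$, and a run with both ends on $\partial A$ contributes exactly $1$. Each port thus receives one factor $\phi_0$ or $\phi_1$, and
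$$Z(A)=\sum\ \prod_{\text{obstacles }Q}K(Q)\prod_{\text{islands }B}Z(B)\prod_{\text{gaps }I\subset A^\circ}(1+r_I),$$
where the sum is over families of disjoint obstacles in $A^\circ$.

Expand the last product and group the obstacles and chosen gaps into connected components. This gives a sum over families of polymers with disjoint bodies, of $\prod_\gamma w(\gamma)\prod_BZ(B)$. By induction on $|A|$, we may replace each $Z(B)$ by $\Xi(\mathcal P_B)$.

By (G1) and the connectedness of supports, two compatible polymers either have disjoint bodies, or one lies in the interior of an island of the other. So a compatible family splits uniquely into its outermost polymers and compatible families inside their islands. Hence the sum equals $\Xi(\mathcal P_A)$.

For the box, make the same expansion and divide by $(P^L)_{00}=\phi_0^2(1+r_{00}(L))$ for each column. A column without obstacles then contributes $1$. In any other column, the division removes the two factors $\phi_0$ at the walls and supplies the denominator in the top wall gap. So the partition function with sources is $\Xi_\tau(\mathcal P_{\Lambda,D})$ times a factor independent of $\tau$. ∎

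## 4. Counting polymers

In Section 5 we prove the Peierls bound
$$K(A)\le(30s)^{|\partial A|}. \tag{3}$$
We first study the majorant that it provides. Let $C_0=2^{10}$ and
$$\bar w(\gamma)=\prod_Q\bar K(Q)\prod_Ie^{-4\kappa|I|},\qquad \bar K(A)=C_0^{|\partial A|}s^{h(A)}u^{v(A)},\qquad \bar K(b)=C_0\tau_b,$$
except that $\bar K(A)=0$ if $A$ lies in a single column. In (2), charge each factor $u/s$ to the corresponding port, and the factor $32$ to one port of the string. This shows that
$$\text{if the islands of $\gamma$ satisfy (3), then}\quad|w(\gamma)|\le(s/u)^{\nu(\gamma)}\,\bar w(\gamma)\le\bar w(\gamma), \tag{4}$$
where $\nu(\gamma)$ is the number of island ports of $\gamma$ that carry no string.

For a parameter $1\le\mu\le\frac1{20}\log(1/\theta)$, define the size of a polymer by
$$\|\gamma\|=\mu\sum_{\text{islands }A}|\partial A|+\#\{\text{marks}\}+\kappa\sum_{\text{strings }I}|I|.$$
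Put $\delta=e^{18\mu}s^2u^4$. By (1),
$$\delta/\kappa\le48\,e^{18\mu}\theta\le48\,\theta^{1/10}. \tag{5}$$

**Lemma 4.** *Let polymers range over $\mathcal P$, or over $\mathcal P_{\Lambda,D}$. Let $R(Q)$ be the sum of $\bar w(\gamma)e^{3\|\gamma\|}$ over the polymers that have $Q$ as an obstacle. For every point $p$, mark $b$ and polymer $\gamma$,*
$$\sum_{\text{islands }A\ni p}R(A)\le C\delta,\qquad R(b)\le C\tau_b, \tag{6}$$
$$\sum_{\gamma'\not\sim\gamma}\bar w(\gamma')\,e^{2\|\gamma'\|}\le\|\gamma\|. \tag{7}$$

*Proof.* Write $\bar w(\gamma)e^{3\|\gamma\|}=\prod_Qq(Q)\prod_Ie^{-\kappa|I|}$, where $q(A)=e^{3\mu|\partial A|}\bar K(A)$ and $q(b)=e^3\bar K(b)$. Let
$$R^*(Q)=3^{\#\{\text{ports of }Q\}}\,q(Q).$$
An island with $\bar K(A)\neq0$ has $h(A)\ge2$ and $v(A)\ge4$. Also $s\le u$, and $e^{3\mu}u\le2\theta^{7/20}$ is small. So (G3) gives
$$\sum_{A\ni p}R^*(A)\le\sum_{m\ge6}(Ce^{3\mu})^m s^2u^{m-2}\le C\delta .$$
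Thus $R^*$ satisfies (6). By (5), if $\theta_0$ and $\tau_0$ are small enough, then for every $p$
$$\sum_{n\in\mathbb Z}e^{-\kappa|n|}\sum_{Q\ni p+(0,n)}R^*(Q)\le C(\delta/\kappa+\tau_0)\le\tfrac14 . \tag{8}$$

*Proof of (6).* Let $R_N$ be the part of $R$ coming from polymers with at most $N$ obstacles. We show by induction that $R_N\le R^*$, starting from $R_0=0$.

Delete $Q$ and its strings from a polymer. What remains is a collection of smaller polymers. For each of them, choose one string that joined it to $Q$. At each port of $Q$, record one of the following:

- there is no string;
- there is a string that was not chosen;
- there is a chosen string, together with its length, the obstacle at its other end, and the smaller polymer containing that obstacle.

The record determines the polymer, because once all obstacles are known, a string is determined by its starting port. Bound the factors of the unchosen strings by $1$. The induction hypothesis and (8) give
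$$R_N(Q)\le q(Q)\,\big(1+1+\tfrac14\big)^{\#\{\text{ports of }Q\}}\le R^*(Q).$$

*Proof of (7).* Call the corners and side midpoints of cells *nodes*. If the support of $\gamma'$ contains a node $p$, then an obstacle of $\gamma'$ contains $p+(0,n)$ for some integer $n$ with $\kappa|n|\le\|\gamma'\|$. By (8), these polymers contribute at most $\frac14$ to (7) for each $p$.

Let $m\ge1$ be the total perimeter of the islands of $\gamma$ plus its number of marks. The island boundaries and marks of $\gamma$ contain at most $2m$ nodes, and any support that meets them contains one of these nodes. Such polymers therefore contribute at most $m/2$.

Any other $\gamma'\not\sim\gamma$ meets a string $I$ of $\gamma$ but avoids its obstacle ends. A string of $\gamma'$ that meets $I$ is then contained in $I$, and has an end on an obstacle of $\gamma'$. So in every case an obstacle of $\gamma'$ contains one of the $|I|-1$ edges strictly between the ends of $I$. By (6) and (5), these polymers contribute at most
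$$C\delta\sum_I|I|+C\tau_0\le\kappa\sum_I|I|+\tfrac14 .$$
The two contributions add up to at most $\|\gamma\|$. ∎

A *cluster* is a finite sequence $X=(\gamma_1,\dots,\gamma_n)$ of polymers whose incompatibility graph is connected. Its weight is $\Phi(X)=\varphi(X)\prod_iw(\gamma_i)$, where the Ursell coefficient $\varphi(X)$ depends only on that graph. We use the following form of the cluster expansion.

**Kotecký–Preiss criterion** ([KP]; in this form, [U, Theorem 1]). *Let $\mathcal Q$ be a finite set of polymers with real weights $w$. Suppose that $a\ge0$ satisfies $\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{a(\gamma')}\le a(\gamma)$ for all $\gamma\in\mathcal Q$. Then, summing over clusters in $\mathcal Q$,*
$$\log\Xi(\mathcal Q)=\sum_X\Phi(X),\qquad \sum_{X\ni\gamma}|\Phi(X)|\le|w(\gamma)|e^{a(\gamma)} .$$

If $|w|\le\bar w$, then by (7) the criterion applies with $a=\|\cdot\|$ both to $w$ and to $we^{\|\cdot\|}$. Writing $\|X\|=\sum_i\|\gamma_i\|$, we get
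$$\sum_{X\ni\gamma}|\Phi(X)|\,e^{\|X\|}\le|w(\gamma)|\,e^{2\|\gamma\|}. \tag{9}$$
By monotone convergence, (9) also holds for clusters in the infinite set $\mathcal P$.

## 5. The Peierls bound

**Lemma 5.** *Every island satisfies (3).*

*Proof.* Sources increase $H$ by a factor of at most $2$ and do not decrease $Z$. So it suffices to prove $K(A)\le(15s)^{|\partial A|}$ for $\tau=0$. Let $A^T$ be the image of $A$ under the reflection $(x,y)\mapsto(y,x)$.

*Step 1: an injection.* Take a labelling counted by $H(A)$. Each horizontal edge on $\partial A$ has label $0$ and belongs to a horizontal cell, so the opposite edge of that cell has label $1$. Change the labels of all these boundary edges from $0$ to $2$. Each change multiplies the weight by $P_{21}/P_{01}=1/s$.

Now reflect. The result is a labelling counted by $Z(A^T)$, where it receives the extra factor $\phi_2^{h(A)}$. The map is injective and all weights are nonnegative. Hence $H(A)\le(s/\phi_2)^{h(A)}Z(A^T)$, and by Lemma 2,
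$$K(A)\le(2s)^{|\partial A|}\,\frac{Z(A^T)}{Z(A)}. \tag{10}$$

*Step 2: truncated weights.* Replace each island weight $K(B)$ by $\min\{K(B),(15s)^{|\partial B|}\}$, and mark the resulting quantities with a prime. The weights $w'$ are translation invariant and satisfy (4). Take $\mu=1$. Apply (9), and then (7) to the polymer consisting of $A$ alone. For every island $A$, this gives
$$\sum_{X:\ \operatorname{supp}X\,\cap\,\partial A\ne\emptyset}|\Phi'(X)|\le|\partial A|, \tag{11}$$
where $X$ ranges over clusters in $\mathcal P$, and $\operatorname{supp}X$ is the connected union of their supports.

Root each cluster at the lexicographically first cell that meets its support. Let $f$ be the sum of $\Phi'(X)$ over the clusters with a given root. It converges absolutely by (11) for a single cell, and it does not depend on the root.

A cluster whose support avoids $\partial A$ is rooted in $A$ if and only if it is a cluster in $\mathcal P_A$. Therefore (11) gives
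$$\big|\log\Xi'(\mathcal P_A)-f|A|\,\big|\le|\partial A|. \tag{12}$$

*Step 3: induction on $|A|$.* Every island in the interior of $A$ or of $A^T$ has fewer cells than $A$. By the induction hypothesis, truncation does not change its weight. So Lemma 3 gives $Z(A)=\Xi'(\mathcal P_A)$ and $Z(A^T)=\Xi'(\mathcal P_{A^T})$.

Since $A$ and $A^T$ have the same area and perimeter, (12) gives $Z(A^T)/Z(A)\le e^{2|\partial A|}$. Insert this in (10) and use $2e^2<15$. ∎

From now on, (4) and (9) hold for the true weights.

## 6. Proof of Theorem 1

Say that a cluster *covers* the edge $b$ if one of its obstacles contains $b$. Only such clusters have weights that depend on $\tau_b$. By (9) and (6), both in $\mathcal P$ and in $\mathcal P_{\Lambda,D}$,
$$\sum_{X\text{ covers }b}|\Phi_\tau(X)|\,e^{\|X\|}\le C(\delta+\tau_0)\le1 . \tag{13}$$

The union of the bodies in a cluster $X$ is connected. An island $A$ has width at most $v(A)$ and height at most $h(A)$, and strings are vertical. So if this union contains two points that differ by $(x,y)$, then
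$$\|X\|\ge\mu|x|+\kappa|y|. \tag{14}$$

**Existence and translation invariance of the limit.** By Lemma 3,
$$\log\Big\langle\prod_b(1+\tau_bn_b)\Big\rangle_{\Lambda,D}=\sum_{X\text{ in }\mathcal P_{\Lambda,D}}\big(\Phi_\tau(X)-\Phi_0(X)\big).$$
Only clusters that cover an edge of $\operatorname{supp}\tau$ contribute. By (13), those with $\|X\|>M$ contribute at most $2|\operatorname{supp}\tau|\,e^{-M}$. By (14), those with $\|X\|\le M$ stay within distance $M/\kappa$ of $\operatorname{supp}\tau$, so for large $D$ they are the same as in $\mathcal P$. The right side therefore converges to
$$G(\tau)=\sum_{X\text{ in }\mathcal P}\big(\Phi_\tau(X)-\Phi_0(X)\big),$$
which is unchanged when $\tau$ is translated.

The expectation on the left is a multi-affine polynomial in $\tau$ whose coefficients are the correlations $\langle n_{b_1}\cdots n_{b_k}\rangle_{\Lambda,D}$. It converges for all small $\tau\ge0$, so its coefficients converge. Hence the limiting measure exists, is translation invariant, and satisfies
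$$\Big\langle\prod_b(1+\tau_bn_b)\Big\rangle=e^{G(\tau)}.$$

In the rest of the proof, $t=\tau_0/2$ is a fixed absolute constant, and $t\mathbf 1_b$ is the source equal to $t$ at $b$ and $0$ elsewhere.

**(a) Vertical edges.** Take $\mu=1$ and $\tau=t\mathbf 1_b$, so that $G(\tau)=\log(1+t\langle n_b\rangle)$. Let $\gamma_b$ be the polymer consisting of the mark $b$ alone. The clusters made only of copies of $\gamma_b$ contribute $\log\Xi(\{\gamma_b\})=\log(1+t\phi_1^2)$.

Every other contributing cluster contains a polymer $\gamma\ne\gamma_b$ whose body contains $b$. Indeed, this is clear if the cluster does not contain $\gamma_b$, and otherwise we take a different polymer incompatible with $\gamma_b$. The only mark of nonzero weight is $b$, so each string of $\gamma$ has an end on an island. Consequently an island of $\gamma$ contains $b+(0,n)$ for some integer $n$ with $\kappa|n|\le\|\gamma\|$. By (9), (6) and (5),
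$$\big|\log(1+t\langle n_b\rangle)-\log(1+t\phi_1^2)\big|\le C\delta\sum_{n\in\mathbb Z}e^{-\kappa|n|}\le C\theta .$$
Since $\phi_1^2=\frac12+O(\theta)$, this proves (a).

**(b) Horizontal edges.** Again take $\mu=1$ and $\tau=t\mathbf 1_b$. Now all marks have weight zero. A polymer in $\mathcal P$ of nonzero weight has ports in at least two columns. In each column, its highest and lowest ports carry no string, so $\nu(\gamma)\ge4$. By (9), (4) and (6),
$$\log(1+t\langle n_b\rangle)\le C(s/u)^4\,\delta\le Cs^6\le Ce^{-3J}.$$
This proves (b).

**(c) Decay of correlations.** We may assume $b\ne b'$. Take $\mu=\frac1{20}\log(1/\theta)$, and consider
$$\Delta=G(t\mathbf 1_b+t\mathbf 1_{b'})-G(t\mathbf 1_b)-G(t\mathbf 1_{b'})=\sum_X\big(\Phi_{t\mathbf 1_b+t\mathbf 1_{b'}}-\Phi_{t\mathbf 1_b}-\Phi_{t\mathbf 1_{b'}}+\Phi_0\big)(X).$$
A term vanishes unless $X$ covers both $b$ and $b'$. So (13) and (14) give $|\Delta|\le4e^{-\mu|x|-\kappa|y|}$. On the other hand,
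$$e^\Delta-1=\frac{t^2\big(\langle n_bn_{b'}\rangle-\langle n_b\rangle\langle n_{b'}\rangle\big)}{(1+t\langle n_b\rangle)(1+t\langle n_{b'}\rangle)} .$$
The covariance is therefore at most $Ce^{-\mu|x|-\kappa|y|}$ in absolute value. Since $e^{-\mu}=\theta^{1/20}$ and $\kappa\ge1/(8\xi)$, this proves (c). ∎
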